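# Optimal $q$-Ary Constant-Weight Codes of Every Distance over Large Alphabets

Claude

*Autonomous unpublished manuscript*

*Abstract*—The size of a $q$-ary code of length $n$, weight $w$ and distance $d$ obeys several Johnson-type bounds, and which of them is smallest depends on $q/n$. We prove that for all $w$, $d$ and $\epsilon>0$, all large $n$, and all $q\ge\epsilon n$, the smallest bound is attained exactly if and only if the natural divisibility conditions hold. A bounded number of values of $q$ are excluded, and some exclusion is necessary. In particular, $A_q(n,d,w)=\binom nw(q-1)^{w-d+1}$ whenever $2\le d\le w+1$, $n$ is large, and $q\ge n+O_w(1)$.

## I. INTRODUCTION

Let $A_q(n,d,w)$ be the largest number of $q$-ary vectors of length $n$ and weight $w$ at pairwise Hamming distance at least $d$. Write $g=q-1$ and $s=2w-d+1$. Counting arguments of Johnson type give

$$A_q(n,d,w)\le J_i:=g^{s-i}\binom ni\Big/\binom wi,\qquad s/2\le i\le\min\{s,w\}. \tag{1}$$

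For fixed $q$ and large $n$, the smallest $i$ gives the best bound. Once $q$ is comparable with $n$, each $i$ is best in its own range of $q$. The earlier work closest to ours is the following.

i) Chee and Ling [1] found $A_q(n,3,2)$, and found $A_q(n,4,3)$ for $q>n$ and for four residue classes of $n$ modulo six. The latter problem was completed in [2]. For general $w$ and $d$, the lower bounds in [1, Theorems 18 and 19] miss (1) by a factor $q^\epsilon$ or by a constant factor.

ii) For fixed $q$, the bound with $i=\lceil s/2\rceil$ is asymptotically tight, by Liu and Shangguan [3] for odd $d$ and Bennett [4] for even $d$. Under divisibility conditions it is exact for $d\in\{2w-2,2w-3\}$ [5] and for all odd $d$ [6]. The lengths required in these results depend on $q$.

iii) Codes attaining (1) are diameter perfect. Etzion [7] studied the cases $i=s/2$ and $i=w$, and Shi, Xia and Krotov [8] studied $i=s$. The alphabet sizes possible for $d=w$ are investigated in [9]. Misawa and Tanaka [10] discuss (1) in terms of designs in the nonbinary Johnson scheme.

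Here all distances and all indices $i$ are treated together. Let $J$ be the smallest bound in (1). For every $w$, $d$ and $\epsilon>0$, and all large $n$, we prove the following.

i) For all $q\ge\epsilon n$, apart from $O_w(1)$ explicitly located values, $A_q(n,d,w)=J$ if and only if the divisibility conditions (2) below hold (Theorem 2). This range of $q$ contains every point at which the best bound changes.

ii) For $d\le w+1$, the least $q$ with $A_q(n,d,w)=\binom nw g^{w-d+1}$ is $n+O_w(1)$ when $d\ge3$, and is found exactly when $d\in\{3,4\}$ (Corollary 1).

iii) With no divisibility assumption and no excluded values, $A_q(n,d,w)=(1-O_w(1/n))J$ for $q\ge\epsilon n$. The order of the error term cannot be improved (Corollary 2).

The main tool is Keevash's decomposition theorem for labelled complexes [11], which is also used in [6]. We take both positions and symbols as vertices, and this creates two difficulties. Words with repeated symbols do not correspond to injective maps, and two of the bounds in (1) can be almost equal. We resolve the first by covering the most degenerate objects first, in the spirit of the cover-down method of [12]. We resolve the second by prescribing exactly what is left uncovered. The device of indexing many designs by an extra vertex comes from the treatment of large sets in [11].

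Section II fixes notation and states Keevash's theorem in the form needed. Section III gives the general construction, and Section IV deals with almost equal bounds. Section V proves the main theorem, Section VI draws consequences, and Section VII lists what remains open.

## II. DEFINITIONS AND NOTATIONS

Throughout, $2\le d\le 2w$ and $n$ is large. Implied constants never depend on $n$, $q$ or $\theta$.

### A. Patterns and Johnson-Type Bounds

A *word* is a vector of length $n$ and weight $w$. Its coordinates are *positions*, and the $g$ nonzero letters are *symbols*. Positions and symbols are regarded as two disjoint sets of *vertices*.

A *pattern* is a triple $F=(I,S,x)$, where $S\subseteq I\subseteq[n]$ and $x$ assigns a symbol to each position of $S$. A word *contains* $F$ if its support contains $I$ and it agrees with $x$ on $S$. We attach the following data to $F$.

- Its *type* is $(|I|,|S|)$, and its *level* is $|I|+|S|$.
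- Its *vertices* are the elements of $I\cup x(S)$.
- Its *defect* is $|S|-|x(S)|$. Thus the number of vertices is the level minus the defect.
- Its *shape* is the multiset of multiplicities of its repeated symbols.

A word is itself a pattern of type $(w,w)$.

*Lemma 1:* A family of words has distance at least $d$ if and only if no two members contain a common pattern of level $s$. Such a family has at most $J_i$ members, with equality if and only if every pattern of type $(i,s-i)$ is contained in a member.

*Proof:* If two supports share $i$ positions and the words agree on $j$ of these, the distance is $2w-i-j$. This is less than $d$ exactly when $i+j\ge s$. There are $\binom ni\binom ijg^j$ patterns of type $(i,j)$, and a word contains $\binom wi\binom ij$ of them. □

Put $\tau_i=(n-i)/(w-i)$, so that $J_{i+1}/J_i=\tau_i/g$. The numbers $\tau_i$ with $s/2\le i<\min\{s,w\}$ are the *critical values*. They lie between $n/w$ and $n$, and consecutive ones have ratio at least $1+1/w$.

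Let $a$ be the least index with $J_a=J$, and let $b=s-a$. Then $g>\tau_{a-1}$ if $a\ge b+2$, and $g\le\tau_a$ if $a<\min\{s,w\}$. The *divisibility conditions* are

$$\binom{w-i}{a-i}\ \Big|\ g^{\max\{b-i,0\}}\binom{n-i}{a-i},\qquad 0\le i<a. \tag{2}$$

### B. Degree Functions

Let $\mathcal T$ be a set of types. Let $\mathcal T^\downarrow$ consist of the types that are componentwise at most some member of $\mathcal T$. A *degree function* is an integer function $u$ on the patterns with types in $\mathcal T^\downarrow$ such that, for $F=(I,S,x)$,

$$\sum_\alpha u(F\text{ with symbol }\alpha\text{ at }p)=u(F)\qquad(p\in I\setminus S), \tag{3}$$

$$\sum_{y\notin I}u(I\cup\{y\},S,x)=(w-|I|)\,u(F), \tag{4}$$

whenever the types involved lie in $\mathcal T^\downarrow$. The indicator of the patterns contained in a word is a degree function. By (3) and (4), $u(F)$ is a rational multiple of a sum of values of $u$ on extensions of $F$ with type in $\mathcal T$.

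A function on the patterns with types in $\mathcal T$ is *divisible* if it extends to a degree function.

*Lemma 2:* The constant function $1$ on patterns of type $(a,b)$ is divisible if and only if (2) holds. In particular, $A_q(n,d,w)=J$ implies (2).

*Proof:* Relations (3) and (4) have a unique rational solution extending this function. Its value on type $(i,j)$ is

$$u_{i,j}=g^{b-j}\binom{n-i}{a-i}\Big/\binom{w-i}{a-i}. \tag{5}$$

These numbers are all integers exactly when (2) holds. If a code has size $J$, the sum of the indicators of its words is such an extension, by Lemma 1. □

### C. Templates and Keevash's Theorem

Fix $r\ge1$, and let vertices come in finitely many *sorts*. A *cell* is a set of $r$ vertices with a *decoration*, which consists of a graph on these vertices and a label from a fixed finite list. Two cells are of the same *kind* if a sort-preserving bijection carries one to the other.

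A *template* $H$ is a finite vertex set with a collection of cells, no two on the same $r$-set. Only kinds occurring in $H$ are considered. Each kind $\kappa$ is given a positive integer $\lambda_\kappa$ and is declared *tight* or *slack*. At least one kind is tight.

Given a vertex set $V$, a *block* is a sort-preserving injection of $H$ into $V$. It *uses* the images of the cells of $H$. Let $N_\kappa$ be the number of cells of kind $\kappa$ on $V$, divided by the number in $H$.

A *capacity* $c$ gives each cell of kind $\kappa$ on $V$ an integer between $0$ and $\lambda_\kappa$. Cells with $c\ne\lambda_\kappa$ are *exceptional*. A *solution* is a family of blocks that uses each tight cell $F$ exactly $c(F)$ times and each slack cell $F$ at most $c(F)$ times.

A family of sets, cells or patterns is *$\theta$-sparse* if, for every $j\ge1$, each set of $j-1$ vertices lies in at most $\theta n$ members having $j$ vertices. We call $c$ *$(\epsilon,\theta)$-admissible* if:

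- (A1) each sort has between $\epsilon n$ and $n/\epsilon$ vertices in $V$;
- (A2) the exceptional cells form a $\theta$-sparse family;
- (A3) for some $\Lambda$, we have $\lambda_\kappa N_\kappa=(1\pm\theta)\Lambda$ for tight $\kappa$, and $\lambda_\kappa N_\kappa\ge(1+\epsilon)\Lambda$ for slack $\kappa$;
- (A4) on tight cells, $c$ is an integer combination of indicators of blocks.

*Theorem 1 (Keevash [11]):* Given $H$, $(\lambda_\kappa)$ and $\epsilon>0$, there is $\theta>0$ such that, for large $n$, every $(\epsilon,\theta)$-admissible capacity has a solution.

*Proof:* We check that this is a case of [11, Theorem 3.1], using the terminology of that paper. Let $\Sigma$ be a permutation group on $v$ labels, $\Phi$ a $\Sigma$-adapted complex, and $\gamma$ an elementary vector system on a family of copies of $\Sigma^{\le}$. Let $h=2^{50v^3}$, let $\omega$ be a small constant, and let $\Phi$ have sufficiently many vertices. That theorem gives a $\gamma(\Phi)$-decomposition of every $G\in\langle\gamma(\Phi)\rangle$ that is $(\gamma,\omega^{h^{20}},\omega)$-regular and for which $(\Phi,\gamma[G]^A)$ is $(\omega,h)$-extendable for each member $A$ of the family.

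Take the vertices of $H$ as labels. Let $\Sigma$ consist of the sort-preserving permutations, and $\Phi$ of all sort-preserving partial injections into $V$. The family consists of $H$ and, for each slack kind, a template on the same vertices having a single cell of that kind.

On a labelled $r$-face whose image carries a cell, let $\gamma$ be the unit vector indexed by the pulled-back decoration. Let $\gamma$ be zero elsewhere. The atoms are then the cells. Distinct atoms have disjoint supports, so $\gamma$ is elementary. Let $G$ contain each cell $F$ with multiplicity $c(F)$. By (A4) and the single-cell templates, $G\in\langle\gamma(\Phi)\rangle$.

For extendability, embed new vertices one at a time and avoid all vertex sets of exceptional cells. By (A2), only $O(\theta n)$ choices are barred at each step, so at least $\epsilon n/2$ remain.

For regularity, let $B$ be the number of blocks of $H$. Give a block the weight $(\Lambda/B)\prod c(F)/\lambda_{\kappa(F)}$, where the product is over the cells it uses. A cell $F$ of kind $\kappa$ is used by $B/N_\kappa$ blocks. All but an $O(\theta)$ fraction of them use no exceptional cell other than possibly $F$. Hence the weight on $F$ is

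$$(1\pm O(\theta))\,c(F)\,\Lambda/(\lambda_\kappa N_\kappa).$$

This is $(1\pm O(\theta))c(F)$ if $F$ is tight, and at most $c(F)/(1+\epsilon/2)$ if $F$ is slack. Spread the deficit of each slack cell evenly over the single-cell blocks that use it.

Every block using only cells of positive capacity now has weight $\Theta(n^{r-v})$. So $\omega$ can be chosen independently of $\theta$, and then $\theta$ can be taken small enough. Discarding the single-cell blocks from the decomposition leaves a solution. □

## III. A GENERAL CONSTRUCTION

### A. Signed Solutions

*Lemma 3:* Let $n$ and $g$ be large in terms of $w$. A degree function that vanishes on all patterns of positive defect is an integer combination of indicators of words of defect zero.

*Proof:* We use two facts about kernels, writing signed sums as formal products.

First, consider the integer functions on the $t$-subsets of a large set whose sum over the supersets of every $(t-1)$-set is zero. By Graver and Jurkat [13], they are generated by the products $\prod_{l=1}^t(y_l-y_l')$ on $2t$ distinct points.

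Second, consider the integer functions $f$ on injective $j$-tuples of symbols whose sum over any one coordinate is zero. We claim that they are generated by the *boxes* $\prod_{p=1}^j(\alpha_p-\alpha_p')$ on $2j$ distinct symbols. Use induction on $j$. Fix symbols $z_1,\dots,z_j$, and remove them from the support of $f$ in turn, as follows.

Suppose $z_1,\dots,z_{l-1}$ have been removed. The restriction of $f$ to the tuples with $z_l$ in coordinate $p$ is a function of the same sort in $j-1$ coordinates, on the symbols other than $z_1,\dots,z_l$. By induction it is a combination of boxes on those symbols. Multiply each box by $z_l-\alpha$ in coordinate $p$, where $\alpha$ is a further symbol different from $z_1,\dots,z_j$, and subtract. Doing this for every $p$ removes $z_l$.

At the end, $f=\sum_xf(x)\prod_p(x_p-z_p)$, because all partial sums of $f$ vanish. This proves the claim.

Now let $(i,j)$ be a type of least level on which the degree function $u$ is nonzero. Fix $S$ with $|S|=j$, and view $u(I,S,x)$ as a function of $I\setminus S$ and $x$. By (3), (4) and minimality, it lies in the first kernel as a function of $I\setminus S$, and in the second as a function of $x$. Kernels are direct summands, so it is a combination of products

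$$\prod_{p\in S}(\alpha_p-\alpha'_p)\prod_{l=1}^{i-j}(y_l-y_l').$$

Extend the $2^i$ terms of such a product to words of defect zero. To do so, use the same $w-i$ further positions and the same $w-j$ further symbols in every term, giving $y_l$ and $y_l'$ the same symbol.

The signed sum of these words vanishes on type $(i',j')$ unless $i'\ge i$ and $j'\ge j$. On type $(i,j)$ it equals the given product. Subtracting such sums clears type $(i,j)$ and alters only types of higher level. Repeating this clears $u$. □

### B. Solutions With Small Intersections

*Lemma 4:* Given $H$, $(\lambda_\kappa)$, $\epsilon>0$ and $m\ge1$, there are $\theta>0$ and $C$ such that the following holds for large $n$. Let $c$ be $(\epsilon,\theta)$-admissible, and let $\mathcal F$ be a $\theta$-sparse family of subsets of $V$ with sizes in $[r+1,r+m]$. Then $c$ has a solution in which:

i) no block contains a member of $\mathcal F$;

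ii) each $(r+1)$-set lies in at most one block;

iii) each $r$-set lies in at most $C$ blocks.

*Proof:* We use induction on $m$. Add to $H$ a vertex $z$ of a new sort, and add to $V$ a set $W$ of $\lfloor\eta n\rfloor$ vertices of that sort. The new template has the following cells, each with $r+1$ vertices.

1. For each cell $F$ of $H$, the cell $F+z$, with the same status and the same $\lambda_\kappa$.
2. For each $r$-subset $U$ of $H$ carrying no cell, a slack cell on $U\cup\{z\}$, with a new label and $\lambda_\kappa=C_0$.
3. For each $(r+1)$-subset of $H$, a slack cell with a new label and $\lambda_\kappa=1$.

Fix $\zeta_0\in W$, and let $\pi_{\zeta_0}$ be the identity on $V$. For the other $\zeta\in W$, let $\pi_\zeta$ be independent, uniformly random, sort-preserving permutations of $V$. Give $F+\zeta$ the capacity $c(\pi_\zeta F)$. Cells of the second class have capacity $C_0$. Cells of the third class have capacity $0$ if their vertex set is in $\mathcal F$, and $1$ otherwise.

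Condition (A4) holds, because it holds for each $\zeta$ separately. We have $\Lambda=\Theta(n^r)$, so (A3) holds with $\Lambda|W|$ in place of $\Lambda$ if $\eta$ is small and $C_0$ is large. Neither of these constants depends on $\theta$.

An $O(\theta)$ fraction of the cells of each original kind are exceptional. By Chernoff's inequality, the permutations can therefore be chosen so that, for every $F$, only $O(\theta n)$ of the cells $F+\zeta$ are exceptional. The remaining instances of (A2) are inherited from $c$ and $\mathcal F$.

If $m=1$, apply Theorem 1 to the new template. If $m>1$, apply the induction hypothesis to it, with the members of $\mathcal F$ of size at least $r+2$.

Keep the blocks with $z\mapsto\zeta_0$, and delete $z$ from them. They form a solution for $c$ with properties i) and ii). Property iii) holds because, for each $r$-set $U$, the cells on $U\cup\{\zeta_0\}$ have bounded total capacity. □

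### C. Words With Prescribed Coverage

In the next statement $w$ and $s$ are arbitrary, and $J_i$ is defined by (1).

*Proposition 1:* Given $w$, $s$, $\lambda\ge1$ and $\epsilon>0$, there are $\theta>0$ and $C$ such that the following holds for large $n$ and $\epsilon n\le g\le n/\epsilon$.

Let $\mathcal T\neq\varnothing$ and $\mathcal S$ be disjoint sets of types of level $s$. Suppose that, for some $\Lambda$,

$$J_i=(1\pm\theta)\Lambda\ \text{ for }(i,s-i)\in\mathcal T,\qquad J_i\ge(1+\epsilon)\Lambda\ \text{ for }(i,s-i)\in\mathcal S.$$

Let $c$ be a divisible function on the patterns with types in $\mathcal T$. Suppose it has values in $[0,\lambda]$ and equals $\lambda$ outside a $\theta$-sparse set $Z$. Then for $1\le m\le\theta n$ there are families of words $\mathcal C_1,\dots,\mathcal C_m$ such that:

i) in each $\mathcal C_l$, a pattern $F$ with type in $\mathcal T$ is contained in exactly $c(F)$ words, and a pattern with type in $\mathcal S$ in at most $\lambda$ words;

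ii) no pattern of level $s+1$ is contained in two of the words, whether from the same family or not;

iii) the patterns of level $s+1$ contained in the words form a $(Cm/n)$-sparse family.

*Proof:* Put $c=\lambda$ on the types in $\mathcal S$. Go through the shapes of the patterns with types in $\mathcal T$, in order of nonincreasing defect. For each shape, and for $l=1,\dots,m$ in turn, we add words of that shape to $\mathcal C_l$ by one application of Lemma 4. After this step, every pattern $F$ of that shape with type in $\mathcal T$ will lie in exactly $c(F)$ words of $\mathcal C_l$. At no time will a pattern $F$ with type in $\mathcal T\cup\mathcal S$ lie in more than $c(F)$ words of $\mathcal C_l$.

Consider the step for a shape $\sigma$ of defect $e$ and an index $l$, and put $r=s-e$. Let $c'$ be $c$ minus the indicators of the words already in $\mathcal C_l$.

*The template.* The two sorts are positions and symbols. Let $H$ be a word of shape $\sigma$. Its cells are the patterns of defect $e$ that it contains and whose types lie in $\mathcal T\cup\mathcal S$. Each is decorated by joining every position of $S$ to its symbol. Types in $\mathcal T$ are tight, types in $\mathcal S$ are slack, and all $\lambda_\kappa$ equal $\lambda$. The capacity is $c'$.

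Define the *root* of a pattern to be its restriction to the positions that carry repeated symbols. For shape $\sigma$, the root has type $(f,f)$, where $f$ is the sum of the entries of $\sigma$. A pattern contained in $H$ has defect $e$ exactly when it extends the root of $H$, and otherwise it has smaller defect. It follows that the cells of $H$ have $r$ vertices, lie on distinct vertex sets, and have kinds determined by their types.

*Condition (A2).* An earlier word containing a pattern of shape $\sigma$ either has defect greater than $e$ or belongs to another family. Words of defect greater than $e$ came from applications of Lemma 4 with cells of size at most $r-1$. So each $(r-1)$-set lies in $O(1)$ such words of $\mathcal C_l$. Together with the sparsity of $Z$, this gives (A2), with $2\theta$ in place of $\theta$.

*Condition (A3).* For a given root, the number of cells of type $(i,j)$, divided by the number in $H$, is

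$$(1+O(1/n))\,g^{j-f}\frac{\binom{n-f}{i-f}}{\binom{w-f}{i-f}}=(1+O(1/n))\,J_i\,\frac{\binom wf}{\binom nfg^f}.$$

The last factor does not depend on the type. Hence (A3) holds with $2\theta$ and $\epsilon/2$.

*Condition (A4).* On the types in $\mathcal T$, the function $c'$ is divisible and vanishes on patterns of defect greater than $e$. Its degree function $u$ therefore vanishes on all patterns of defect greater than $e$.

Fix a root $R$ of shape $\sigma$. For patterns $F$ on the other $n-f$ positions, put $u_R(F)=u(R\cup F)$. This vanishes if $F$ repeats a symbol or uses a symbol of $R$. So $u_R$ is a degree function for weight $w-f$ over the symbols not in $R$, and Lemma 3 applies to it.

Adjoin $R$ to the words given by Lemma 3. The resulting integer combination of blocks equals $c'$ on the tight cells with root $R$, and vanishes on cells with other roots. Summing over $R$ gives (A4).

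*The forbidden sets.* Let $\mathcal F$ consist of the vertex sets of those members of $Z$ that have more than $r$ vertices, together with all $(r+1)$-sets of vertices of words chosen earlier in any family. There have been $O(m)$ applications of Lemma 4, all with cells of size at most $r$. Each $r$-set therefore lies in $O(m)$ earlier words, and $\mathcal F$ is $O(\theta)$-sparse.

Apply Lemma 4 and add the resulting words to $\mathcal C_l$. Patterns of level $s$ and defect $e$ are controlled by $c'$. Any other pattern of level $s$ in a new word has more than $r$ vertices. It is therefore not in $Z$, and it lies in no other word chosen so far. This maintains our two requirements, and i) holds at the end.

A pattern of level $s+1$ in a new word also has more than $r$ vertices, which gives ii). Finally, suppose such a pattern has $j$ vertices. Then it lies in a word from a step with $r\le j-1$. Each $(j-1)$-set lies in $O(1)$ words from each such step, which gives iii). □

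## IV. ALPHABETS NEAR A CRITICAL VALUE

Near a critical value, two of the bounds in (1) almost coincide, and the second type cannot be treated as slack. We make it tight by choosing in advance the set $Z$ of patterns to be left uncovered.

### A. Below a Critical Value

*Lemma 5:* For every $\theta>0$ there is $\theta'>0$ such that the following holds for large $n$. Suppose (2) holds, $a<\min\{s,w\}$, and $0\le\tau_a-g\le\theta'n$. Then there is a $\theta$-sparse set $Z$ of patterns of type $(a+1,b-1)$ such that $1-\mathbf 1_Z$ is divisible on the types $(a,b)$ and $(a+1,b-1)$.

*Proof:* Put $\rho=n-a-(w-a)g$, so that $0\le\rho\le w\theta'n$. For $i\le a$ and $j\le\min\{i,b-1\}$, equation (5) gives

$$\frac{\rho\,g^{b-1-j}\binom{n-i}{a-i}}{a+1-i}=g^{b-1-j}\binom{n-i}{a+1-i}-\binom{w-i}{a+1-i}u_{i,j},$$

and this is an integer. Thus the constant $\rho$ on type $(a,b-1)$ is divisible *for words of weight $a+1$*. The constants with this property form an ideal containing $(a+1)!$. Let $\lambda$ be its positive generator.

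Apply Proposition 1 with weight $a+1$, level $s-1$, $\mathcal T=\{(a,b-1)\}$, $\mathcal S=\varnothing$, $c=\lambda$ and $m=\rho/\lambda$. Let $\mathcal Z$ be the union of the resulting families, with $\mathcal Z=\varnothing$ if $\rho=0$. Each pattern of type $(a,b-1)$ lies in exactly $\rho$ words of $\mathcal Z$. The patterns of type $(a+1,b-1)$ in these words are distinct. They form a set $Z$ that is $\theta$-sparse if $\theta'$ is small.

Define $u$ by (5) on types at most $(a,b)$. For $F$ of type $(a+1,j)$ with $j\le b-1$, put

$$u(F)=g^{b-1-j}-|\{\text{words of }\mathcal Z\text{ containing }F\}|.$$

Relation (3) is clear. The only new instances of (4) start from a type $(a,j)$. There the left side is $(n-a-\rho)g^{b-1-j}=(w-a)g^{b-j}$, as required. So $u$ is a degree function extending $1-\mathbf 1_Z$. □

### B. Above a Critical Value

Call an integer function on the $t$-subsets of $[N]$ *$k$-divisible* if, for $0\le i\le t$, its sum over the supersets of each $i$-set is a multiple of $\binom{k-i}{t-i}$. This is divisibility on type $(t,0)$ for weight $k$.

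We identify families with their indicators, and write $K$ for the family of all $t$-sets. A *clique* is the family of $t$-subsets of a $k$-set.

*Lemma 6:* Let $0\le t<k$. There is $C=C(k)$, and for every $\theta>0$ there is $\theta'>0$, such that the following holds for large $N$. Let $g$ and $\rho$ be integers such that $1\le\rho\le\theta'N$, $g-\rho=(N-t)/(k-t)$, and $(g-\rho)K$ is $k$-divisible. If $t\ge2$, assume also that $\rho\ge C$. Then there are families $Z_\xi\subseteq K$, for $\xi\in\mathbb Z_g$, such that:

i) $\sum_\xi Z_\xi=\rho K$;

ii) each $K-Z_\xi$ is $k$-divisible;

iii) each $(t-1)$-set lies in at most $\theta N$ members of each $Z_\xi$.

*Proof:* If $t=0$, let $\rho$ of the families be $K$ and let the others be empty.

If $t=1$, let $r$ be the least nonnegative residue of $N$ modulo $k$. Then $gr\equiv\rho N\pmod k$, and

$$gr\le N-1+(k-1)\rho\le\rho N+k-2.$$

Hence $gr\le\rho N$. So $\rho N$ is a sum of $g$ nonnegative integers that are congruent to $r$ modulo $k$ and differ by at most $k$. Take the $Z_\xi$ to be consecutive arcs of these lengths around a cycle on $[N]$.

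Now let $t\ge2$. Put $p=k!$, and note that $pK$ is $k$-divisible. Choose $N'\in[N,N+p)$ with $N'\equiv t-1\pmod p$. The family of all $t$-subsets of $[N']$ is then $k$-divisible.

Apply Proposition 1 to type $(t,0)$ and weight $k$, with $N'$ symbols, and then forget the symbols. For a small constant $\theta_1=\theta_1(k)$, this gives $\lfloor\theta_1N\rfloor$ Steiner systems $S(t,k,N')$ in which no two blocks, from the same or different systems, share $t+1$ points.

Let $F_l$ consist of the $t$-subsets of $[N]$ whose block in the $l$th system is not contained in $[N]$. These families have three properties.

- Each $K-F_l$ is a sum of cliques.
- Each $(t-1)$-set lies in at most $kp$ members of $F_l$.
- Each $t$-set lies in fewer than $p$ of the $F_l$. Indeed, its union with a given point of $[N']\setminus[N]$ lies in at most one block of all the systems.

Split $\mathbb Z_g$ into $O_k(1)$ batches of size at most $\theta_1N$, all but the last having size divisible by $p$. Within each batch $B$, give the elements $\xi$ distinct indices $l(\xi)$, and put $M_B=\sum_{\xi\in B}F_{l(\xi)}$. For the last batch, choose $\lambda_B\in[p,2p)$ with $\lambda_B\equiv\rho\pmod p$. For the others put $\lambda_B=p$.

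Then $\lambda_B-|B|$ is congruent to $0$ or to $\rho-g$ modulo $p$. Hence

$$\lambda_BK-M_B=(\lambda_B-|B|)K+\sum_{\xi\in B}(K-F_{l(\xi)})$$

is $k$-divisible. It has values in $[0,\lambda_B]$, and it equals $\lambda_B$ outside a $kp\theta_1$-sparse set. By Proposition 1 it is a sum of cliques, provided $\theta_1$ is small. The same is true of $pK$.

If $C$ is large, $\rho-\sum_B\lambda_B$ is a nonnegative multiple of $p$. Therefore $\rho K-\sum_\xi F_{l(\xi)}$ is a sum of cliques.

Start with $Z_\xi=F_{l(\xi)}$, and hand out these cliques one at a time. A clique may not be given to $Z_\xi$ if $Z_\xi$ already contains one of its $t$-sets, or if one of its $(t-1)$-sets lies in at least $\theta N/2$ members of $Z_\xi$. Since $\sum_\xi Z_\xi\le\rho K$ throughout, this bars at most $2^k(1+2/\theta)\rho$ values of $\xi$. That is fewer than $g$ when $\theta'$ is small. The final families satisfy i)–iii). □

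*Lemma 7:* There is $C=C(w)$, and for every $\theta>0$ there is $\theta'>0$, such that the following holds for large $n$. Suppose (2) holds, $a\ge b+2$, and $0<g-\tau_{a-1}\le\theta'n$. If $a\ge b+4$, suppose also that $g-\tau_{a-1}\ge C$. Then there is a $\theta$-sparse set $Z$ of patterns of type $(a-1,b+1)$ such that $1-\mathbf 1_Z$ is divisible on the types $(a,b)$ and $(a-1,b+1)$.

*Proof:* Put $t=a-b-2$, $k=w-b-1$, $N=n-b-1$ and $\rho=g-\tau_{a-1}$. Here $\tau_{a-1}=u_{a-1,b}$ is an integer. For $b+1\le i\le a-1$ and $i'=i-b-1$, we have

$$(g-\rho)\binom{N-i'}{t-i'}\Big/\binom{k-i'}{t-i'}=u_{i,b}. \tag{6}$$

So $(g-\rho)K$ is $k$-divisible, and Lemma 6 applies. We use it with a sufficiently small multiple of $\theta$.

Identify the symbols with $\mathbb Z_g$. For each $(b+1)$-set $S$ of positions, place a copy $(Z_\xi^S)$ of the families from Lemma 6 on $[n]\setminus S$, and choose $h_S\in\mathbb Z_g$ independently and uniformly. Put $\xi(S,x)=h_S+\sum_{p\in S}x(p)$, and let

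$$Z=\{(I,S,x): I\setminus S\in Z^S_{\xi(S,x)}\}.$$

To check sparsity, fix all vertices but one of a pattern, and fix one of the $O(1)$ possible decorations. There are three cases.

- If the free vertex is a symbol, at most $w\rho$ choices give a member of $Z$.
- If it is a position outside $S$, Lemma 6 iii) applies.
- If it is a position in $S$, its choices give members of $Z$ independently, each with probability $\rho/g$. Chernoff's inequality bounds their number by $O(\theta'n)$.

Thus the $h_S$ can be chosen to make $Z$ $\theta$-sparse.

Define $u$ by (5) on types at most $(a,b)$. On type $(i,b+1)$, let $u(I,S,x)$ be the number of members of $K-Z^S_{\xi(S,x)}$ that contain $I\setminus S$, divided by $\binom{k-i'}{t-i'}$. This is an integer by Lemma 6 ii), and (4) holds by double counting.

As one symbol varies, $\xi(S,x)$ runs through $\mathbb Z_g$. Hence (3) follows from Lemma 6 i) and (6). So $u$ is a degree function extending $1-\mathbf 1_Z$. □

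## V. $A_q(n,d,w)$ FOR $q\ge\epsilon n$

Take $C=C(w)\ge1$ as in Lemma 7. Call $q$ *excluded* if

$$a\ge b+4\quad\text{and}\quad \tau_{a-1}<q-1<\tau_{a-1}+C.$$

For given $n$, $d$ and $w$, at most $wC$ values of $q$ are excluded.

*Theorem 2:* For every $w$ and $\epsilon>0$ there is $n_0$ with the following property. If $n\ge n_0$, $2\le d\le2w$, and $q\ge\epsilon n$ is not excluded, then

$$A_q(n,d,w)=\min_{s/2\le i\le\min\{s,w\}}(q-1)^{s-i}\binom ni\Big/\binom wi$$

if and only if (2) holds.

*Proof:* Necessity is Lemma 2. Assume (2). By Lemma 1, we need a family of words that contains each pattern of type $(a,b)$ exactly once and each other pattern of level $s$ at most once.

Suppose first that $g\le3n$. Take $\theta$ from Proposition 1, with $\lambda=1$ and with $1/(4w)$ in place of $\epsilon$. Choose $\theta'$ small in terms of $w$ and $\theta$. In both cases below, $\mathcal S$ consists of all types of level $s$ that are not in $\mathcal T$.

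*Case 1: $g$ is within $\theta'n$ of a critical value.* That value is $\tau_a$ or $\tau_{a-1}$. Accordingly, let $\mathcal T$ consist of $(a,b)$ together with $(a+1,b-1)$ or $(a-1,b+1)$.

The two corresponding bounds are $(1\pm\theta)J$. By the spacing of the critical values, all other bounds exceed $(1+1/(4w))J$. Take $Z$ from Lemma 5 or Lemma 7, and apply Proposition 1 with $c=1-\mathbf 1_Z$ and $m=1$.

*Case 2: $g$ is not within $\theta'n$ of a critical value.* Now $J_i\ge(1+\theta'/3)J$ for all $i\ne a$. Apply Proposition 1 with $\mathcal T=\{(a,b)\}$, $c=1$, $m=1$, and with $\min\{\epsilon/2,\theta'/3\}$ in place of $\epsilon$. The function $c$ is divisible by Lemma 2.

Now suppose that $g>3n$. If $s\le w$, then $(a,b)=(s,0)$, and neither $J$ nor (2) involves $g$. The code already found for $2n$ symbols therefore suffices.

If $s>w$, then $a=w$. Put $n'=\lfloor g/2\rfloor\ge n$. At length $n'$ we still have $a=w$, the value $q$ is not excluded, and (2) holds trivially. Since $g\le3n'$, there is a code of length $n'$ containing every pattern of type $(w,b)$ exactly once. Its words supported in $[n]$ form the required code. □

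Some values of $q$ do have to be excluded. Take $w=4$, $d=5$, $n\equiv5\pmod6$ and $q=n-1$. Then $(a,b)=(4,0)$, $J=\binom n4$, and (2) holds.

Consider the words with a given symbol at a given position. Deleting that position from their supports leaves triples on $n-1$ points, no two of which share a pair. There are at most $\lfloor(n-1)(n-3)/6\rfloor$ such triples, and $(n-1)(n-3)/6$ is not an integer. Hence

$$4A_q(n,5,4)<n(n-2)\frac{(n-1)(n-3)}6=4J.$$

## VI. $A_q(n,d,w)$ WITHOUT DIVISIBILITY CONDITIONS

### A. Distances at Most $w+1$

*Corollary 1:* Let $2\le d\le w+1$ and $n\ge n_0(w)$. The equality

$$A_q(n,d,w)=\binom nw(q-1)^{w-d+1} \tag{7}$$

holds for all $q\ge n+C(w)$. If $d\ge3$, it fails for all $q\le n-w+1$. Moreover:

i) for $d=3$, it holds if and only if $q\ge n-w+2$;

ii) for $d=4$, it holds if and only if either $q\ge n-w+3$, or $q=n-w+2$ and $n\equiv w\pmod2$.

*Proof:* The right side of (7) is $J_w$, and $\tau_{w-1}=n-w+1$. If $g>n-w+1$, then $a=w$ and (2) holds trivially. In this range no $q\ge n+C$ is excluded. No $q$ at all is excluded when $d\le4$, since $a-b=d-1$. If $d\ge3$ and $g<n-w+1$, then $J_{w-1}<J_w$, so (7) fails.

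It remains to consider $g=n-w+1$ with $d\in\{3,4\}$. Here $a=w-1$ and $J=J_w$. Since

$$g\binom{n-i}{w-1-i}=(w-i)\binom{n-i}{w-i},$$

condition (2) holds for all $i<b$. For $d=3$ we have $b=a$, so nothing remains to check. For $d=4$, the remaining condition is the one with $i=w-2$, which says that $n-w+2$ is even. □

For large $n$, part i) extends the threshold for $A_q(n,3,2)$ in [1] to every weight, and part ii) does the same for $A_q(n,4,3)$ in [1], [2]. Part ii) also shows that the values of $A_q(q+1,4,4)$ and $A_q(q+2,4,4)$, obtained for prime powers in [1, Theorem 14], hold for all large $q$ and all large even $q$, respectively.

### B. Arbitrary Lengths

*Corollary 2:* For every $w$ there is $C'$, and for every $\epsilon>0$ there is $n_0$, such that

$$(1-C'/n)J\le A_q(n,d,w)\le J$$

for all $n\ge n_0$, $2\le d\le 2w$ and $q\ge\epsilon n$. If $a>b$ and $w-a+1$ does not divide $n-a+1$, then $A_q(n,d,w)\le(1-1/n)J$.

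*Proof:* If $a\le b+1$ or $g\ge\tau_{a-1}+C+w!$, put $(a',g')=(a,g)$. Otherwise put $(a',g')=(a-1,\lfloor\tau_{a-1}\rfloor)$. In both cases $g'=(1-O(1/n))g$.

Choose $n'\in[n,n+w!)$ with $n'\equiv a'-1\pmod{w!}$. Passing from $n$ to $n'$ raises each critical value by less than $w!$. So for length $n'$ and $g'$ symbols, the least minimizing index is $a'$ and the alphabet is not excluded. The congruence for $n'$ implies (2).

By Theorem 2, there is a code of length $n'$ and size at least $(1-O(1/n))J_{a'}\ge(1-O(1/n))J$. By averaging, some set of $n$ positions contains the supports of at least a $\binom nw/\binom{n'}w=1-O(1/n)$ fraction of its words. This proves the lower bound.

For the last claim, consider the words of a code that contain a given pattern of type $(a-1,b)$. Their supports are disjoint outside that pattern, so there are at most $\lfloor\tau_{a-1}\rfloor$ of them. Counting incidences gives

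$$A_q(n,d,w)\le J\lfloor\tau_{a-1}\rfloor/\tau_{a-1}\le(1-1/n)J.\qquad\square$$

## VII. CONCLUSION

For every weight and distance, and for alphabets of size at least $\epsilon n$, divisibility is the only obstruction to the best Johnson-type bound at large lengths, apart from boundedly many alphabet sizes. The proof does not reach $q=o(n)$, because Theorem 1 needs the sets of positions and symbols to have comparable sizes. In that range the best bound is always the one with $a=\lceil s/2\rceil$.

*Problem 1:* Does Theorem 2 hold for all $q\ge2$, with $n_0$ depending only on $w$?

*Problem 2:* Decide which excluded values of $q$ attain the bound. When $a<w$ and (2) fails, find the exact value of $A_q(n,d,w)$.

## REFERENCES

[1] Y. M. Chee and S. Ling, "Constructions for $q$-ary constant-weight codes," *IEEE Trans. Inf. Theory*, vol. 53, 2007; arXiv:0705.0081.

[2] Y. M. Chee, S. H. Dau, A. C. H. Ling, and S. Ling, "The sizes of optimal $q$-ary codes of weight three and distance four: A complete solution," *IEEE Trans. Inf. Theory*, vol. 54, 2008; arXiv:0803.3658.

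[3] M. Liu and C. Shangguan, "Approximate generalized Steiner systems and near-optimal constant weight codes," *J. Combin. Theory Ser. A*, vol. 209, 105955, 2025.

[4] P. Bennett, "Asymptotically optimal constant weight codes with even distance," preprint, 2024.

[5] Y. M. Chee, F. Gao, H. M. Kiah, A. C. H. Ling, H. Zhang, and X. Zhang, "Decompositions of edge-colored digraphs: A new technique in the construction of constant-weight codes and related families," arXiv:1401.3925.

[6] X. Wang, S. Li, and M. Shi, "The existence of generalized Steiner systems," arXiv:2611.26226.

[7] T. Etzion, "Non-binary diameter perfect constant-weight codes," arXiv:2109.00613.

[8] M. Shi, Y. Xia, and D. S. Krotov, "A family of diameter perfect constant-weight codes from Steiner systems," arXiv:2212.00048.

[9] "Alphabet sizes of MDS-like constant-weight codes," arXiv:2612.26472.

[10] R. Misawa and Y. Tanaka, "$(r,s)$-designs in the nonbinary Johnson scheme: Constructions and linear codes," arXiv:2611.16256.

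[11] P. Keevash, "The existence of designs II," arXiv:1802.05900.

[12] S. Glock, D. Kühn, A. Lo, and D. Osthus, "The existence of designs via iterative absorption: Hypergraph $F$-designs for arbitrary $F$," *Mem. Amer. Math. Soc.*, vol. 284, 2023.

[13] J. E. Graver and W. B. Jurkat, "The module structure of integral designs," *J. Combin. Theory Ser. A*, vol. 15, pp. 75–90, 1973.
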